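\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\NAE}{\mathbf{NAE}}
\newcommand{\XOR}{\operatorname{XOR}}
\newcommand{\inn}[2]{\mathbf{#1}\textbf{-in-}\mathbf{#2}}
\newcommand{\odd}[1]{\mathbf{odd}\textbf{-in-}\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\BLP}{BLP}
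\DeclareMathOperator{\AIP}{AIP}
\DeclareMathOperator{\sel}{sel}

\begin{document}

\title{A complexity dichotomy beyond $\PCSP(\inn{t}{k},\NAE)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a promise constraint satisfaction problem (PCSP), an instance is guaranteed to be satisfiable in a strict sense and has to be satisfied in a weak sense. A basic tractable example is $\PCSP(\inn{t}{k},\NAE)$: if the vertices of a $k$-uniform hypergraph can be 2-coloured with exactly $t$ red vertices in each edge, then a 2-colouring without monochromatic edges can be found efficiently.

Brandts and \v{Z}ivn\'y [Inf.~Comput.'22] asked when tuples can be added to $\inn{t}{k}$ without losing tractability. They showed that, apart from one case solved by linear equations modulo~2, the resulting problems are not solved by the combined basic LP and affine IP relaxation. We prove that all these problems are NP-hard, which answers their question completely.

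More generally, we classify every Boolean PCSP template in which \emph{some} pair of relations is obtained from $(\inn{t}{k},\NAE)$, $k\geq 3$, by adding tuples to $\inn{t}{k}$, by removing tuples from $\NAE$, or both. The other relations are arbitrary and no symmetry is assumed. Each such PCSP is either solved by linear equations modulo~2 or NP-hard.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How much can a promise be weakened before it stops being useful? Finding a 2-colouring of a $k$-uniform hypergraph is NP-hard for $k\geq3$, but becomes easy under the promise that some colouring has exactly $t$ red vertices in every edge. Suppose that the edges are ordered and that the promised colouring may use just one further colour pattern. We show that this already makes the problem NP-hard, unless all permitted patterns satisfy a parity condition that excludes monochromatic edges. We first describe the framework to which this question belongs.

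\paragraph{Constraint satisfaction}
For a finite relational structure $\A$, the \emph{constraint satisfaction problem} $\CSP(\A)$ asks whether an input structure $\X$ has a homomorphism to $\A$, written $\X\to\A$. Schaefer~\cite{Sch78} proved that every such problem on a two-element domain is in P or NP-complete. Bulatov~\cite{Bul17} and Zhuk~\cite{Zhuk20} extended this to all finite domains. Two families of hard Boolean problems matter here, both with a single relation of arity $k\geq 3$. The relation of $\inn{t}{k}$, where $1\leq t<k$, consists of the tuples with exactly $t$ ones. The relation of $\NAE$ consists of the non-constant tuples.

\paragraph{Promise constraint satisfaction}
The \emph{promise} CSP, introduced in~\cite{AGH17,BG21}, is parametrised by two structures with $\A\to\B$. In $\PCSP(\A,\B)$ the input is guaranteed to map to $\A$, and a homomorphism to $\B$ is sought. This can be easy even when $\CSP(\A)$ and $\CSP(\B)$ are both hard, as Brakensiek and Guruswami~\cite{BG21} showed for $\PCSP(\inn{t}{k},\NAE)$. One solves the equations $x_1+\cdots+x_k=t$, one per constraint, over the integers, and sets a variable to $1$ exactly when its value is positive. The complexity of a PCSP is determined by its polymorphisms~\cite{BG21,BBKO21}, but no analogue of Schaefer's theorem is known.

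\paragraph{Related work}
Boolean templates in which all relations are symmetric were classified by Brakensiek and Guruswami~\cite{BG21} in the presence of disequality, and by Ficak, Kozik, Ol\v{s}\'ak, and Stankiewicz~\cite{FKOS19} in general.

The closest work to ours is that of Brandts and \v{Z}ivn\'y~\cite{BZ22}, who studied non-symmetric modifications of $(\inn{t}{k},\NAE)$. For templates obtained by removing tuples from $\NAE$ they proved a complexity dichotomy by a reduction to the symmetric case. That reduction needs the strict relation to be symmetric. For templates obtained by adding tuples to $\inn{t}{k}$ they proved only an algorithmic dichotomy: either the affine IP relaxation ($\AIP$) solves the problem, or even its combination $\BLP+\AIP$ with the basic LP relaxation~\cite{BGWZ20} does not. To the best of our knowledge, the complexity of the latter problems has remained open.

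Ciardo, Kozik, Krokhin, Nakajima, and \v{Z}ivn\'y~\cite{CKKNZ25} classified a different family of modifications of $(\inn{1}{3},\NAE)$, which are symmetric and ternary but have larger domains. Other results on non-symmetric Boolean templates restrict the polymorphisms. Banakh and Kozik~\cite{BK24} obtained a dichotomy when all polymorphisms are linear threshold functions. Brakensiek, Guruswami, and Sandeep~\cite{BGS23} obtained one for monotone polymorphisms under the Rich 2-to-1 Conjecture; see also~\cite{BM26}. Austrin, H{\aa}stad, and Martinsson~\cite{AHM25} gave hardness conditions for satisfiability under a non-symmetric promise, with negated literals allowed, and applied them to predicates of small arity.

\paragraph{Contributions}
Our first result, Theorem~\ref{thm:add}, turns the algorithmic dichotomy of~\cite{BZ22} into a complexity dichotomy. Adding tuples to $\inn{t}{k}$ gives an NP-hard problem, except when $t$ is odd, $k$ is even, and all added tuples have odd weight. This holds for all $k\geq3$ and all $t$, and relies on no conjecture.

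Our second result, Theorem~\ref{thm:gen}, is more general. Tuples may be added and removed at the same time, and the template may contain any further Boolean relations. As soon as one pair of relations is a proper modification of $(\inn{t}{k},\NAE)$, the problem is either solved by linear equations modulo~2 or NP-hard. In particular, we classify all Boolean templates with a single relation whose strict form contains $\inn{t}{k}$ (Corollary~\ref{cor:single}). This contains both classifications from~\cite{BZ22}, and our proof does not use the symmetric dichotomy.

\medskip
We follow the method of smug sets of Brandts, Wrochna, and \v{Z}ivn\'y~\cite{BWZ21}. We single out certain sets of coordinates of a polymorphism, called \emph{marked}, and prove that there is always a small marked set but there are never many disjoint ones. Apart from the hardness criterion of~\cite{BWZ21}, the proof uses only Ramsey's theorem, K\H{o}nig's lemma, and a greedy construction.

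\section{Preliminaries}
\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$. A \emph{relational structure} $\A=(A;R_1,\ldots,R_p)$ consists of a finite domain $A$ and non-empty relations on $A$. It is \emph{Boolean} if $A=\{0,1\}$. Let $\B=(B;T_1,\ldots,T_p)$ be a structure in which each $T_i$ has the same arity as $R_i$; we call $R_i$ and $T_i$ \emph{corresponding} relations. A \emph{homomorphism} from $\A$ to $\B$ is a map $A\to B$ that sends every tuple of $R_i$, entry by entry, to a tuple of $T_i$. If one exists, $(\A,\B)$ is a \emph{template}.

\begin{definition}
The \emph{decision version} of $\PCSP(\A,\B)$ is to distinguish structures $\X$ with $\X\to\A$ from those with $\X\not\to\B$. The \emph{search version} is to find a homomorphism $\X\to\B$, given a structure $\X$ with $\X\to\A$.
\end{definition}

Below, ``tractable'' means that the search version is solvable in polynomial time, and ``NP-hard'' refers to the decision version. Since decision reduces to search, each statement then holds for both versions.

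\begin{definition}
A \emph{polymorphism} of $(\A,\B)$ is a function $f:A^n\to B$ with the following property for every $i$: if the $n$ columns of a matrix belong to $R_i$, then applying $f$ to each row gives a tuple of $T_i$. The set of polymorphisms is denoted by $\Pol(\A,\B)$.
\end{definition}

The \emph{weight} of a Boolean tuple is its number of ones. We identify a structure that has one relation with that relation. Thus $\inn{t}{k}$ is the set of $k$-tuples of weight $t$, $\odd{k}$ is the set of $k$-tuples of odd weight, and $\NAE=\{0,1\}^k\setminus\{0^k,1^k\}$. \emph{Throughout, $k\geq3$ and $1\leq t<k$.}

We identify a tuple in $\{0,1\}^n$ with the subset of $[n]$ on which it equals $1$, and write $X^c=[n]\setminus X$. Given $f:\{0,1\}^n\to\{0,1\}$, a set $X$ is a \emph{$0$-set} if $f(X)=0$ and a \emph{$1$-set} if $f(X)=1$. ``Minimal'' and ``maximal'' refer to inclusion. For sets $W_1,W_2,\ldots$ and a set $J$ of indices we write $W_J=\bigcup_{j\in J}W_j$.

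The $m$-ary parity function is $\XOR_m(X)=|X|\bmod 2$. The family $\XOR$ consists of the functions $\XOR_m$ with $m$ odd, and $\overline{\XOR}$ consists of the functions $1-\XOR_m$ with $m$ odd.

\subsection{Hardness}

Let $f$ and $g$ be Boolean functions of arities $n$ and $m$, and let $\pi:[n]\to[m]$. We call $g$ a \emph{minor} of $f$, and write $f\xrightarrow{\pi}g$, if $g(X)=f(\pi^{-1}(X))$ for all $X\subseteq[m]$. Minors of polymorphisms are polymorphisms. In a chain of minors
\[
f_0\xrightarrow{\pi_{0,1}}f_1\xrightarrow{\pi_{1,2}}\cdots\xrightarrow{\pi_{\ell-1,\ell}}f_\ell
\]
we put $\pi_{i,j}=\pi_{j-1,j}\circ\cdots\circ\pi_{i,i+1}$, and $\pi_{i,i}$ is the identity. We use the following criterion, which we need only for Boolean templates.

\begin{theorem}[{\cite[Corollary~4.2]{BWZ21}}]\label{thm:sel}
Let $(\A,\B)$ be a template. Suppose that there are constants $C$ and $\ell$ and, for every $f\in\Pol(\A,\B)$, a set $\sel(f)$ of at most $C$ coordinates of $f$ such that every chain of minors $f_0,\ldots,f_\ell$ in $\Pol(\A,\B)$ satisfies $\pi_{i,j}(\sel(f_i))\cap\sel(f_j)\neq\emptyset$ for some $i<j$. Then $\PCSP(\A,\B)$ is NP-hard.
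\end{theorem}

\section{Results}
\label{sec:results}

We begin with the answer to the question from~\cite{BZ22}.

\begin{theorem}[\textbf{Main \#1}]\label{thm:add}
Let $S$ be a non-empty subset of $\NAE\setminus\inn{t}{k}$. The problem $\PCSP(\inn{t}{k}\cup S,\NAE)$ is tractable if $t$ is odd, $k$ is even, and $S\subseteq\odd{k}$. In every other case it is NP-hard.
\end{theorem}

This is a special case of a dichotomy for templates with any number of relations.

\begin{theorem}[\textbf{Main \#2}]\label{thm:gen}
Let $(\A,\B)$ be a Boolean template. Suppose that some corresponding relations $R$ of $\A$ and $T$ of $\B$ satisfy $\inn{t}{k}\subseteq R$ and $T\subseteq\NAE$, and that at least one of these inclusions is strict. If $\Pol(\A,\B)$ contains $\XOR$ or $\overline{\XOR}$, then $\PCSP(\A,\B)$ is tractable via linear equations over $\Z_2$. Otherwise, $\PCSP(\A,\B)$ is NP-hard.
\end{theorem}

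For a single relation the criterion is explicit. Up to swapping $0$ and $1$ in the weak relation, the following covers all non-trivial templates whose strict relation contains $\inn{t}{k}$.

\begin{corollary}\label{cor:single}
Let $\inn{t}{k}\subseteq R\subseteq T\subseteq\{0,1\}^k$. Then $\PCSP(R,T)$ is tractable if
\begin{enumerate}
\item $T$ contains $0^k$ or $1^k$, or
\item $R=\inn{t}{k}$ and $T=\NAE$, or
\item $t$ is odd, $k$ is even, and $R\subseteq\odd{k}\subseteq T$.
\end{enumerate}
Otherwise, $\PCSP(R,T)$ is NP-hard.
\end{corollary}

\begin{remark}
The strictness assumption in Theorem~\ref{thm:gen} is needed, since $(\inn{1}{3},\NAE)$ is tractable and has neither $\XOR$ nor $\overline{\XOR}$ among its polymorphisms. We do not classify the templates that consist of the unmodified pair $(\inn{t}{k},\NAE)$ together with arbitrary other relations. Our proof also depends on the weak structure having only two elements.
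\end{remark}

The hardness part of Theorem~\ref{thm:gen} is proved in Sections~\ref{sec:tab}--\ref{sec:rem}. The remaining claims are short, and we prove them now. The algorithm is the standard one for parity polymorphisms~\cite{BG21}.

\begin{proof}[Proof of the tractability part of Theorem~\ref{thm:gen}]
Let $\A'$ be obtained from $\A$ by replacing each relation by its affine hull over $\Z_2$, that is, by the set of sums of an odd number of its tuples. Then $\XOR\subseteq\Pol(\A,\B)$ holds exactly when the identity is a homomorphism $\A'\to\B$, and $\overline{\XOR}\subseteq\Pol(\A,\B)$ holds exactly when negation is one. If $\X\to\A$, then $\X\to\A'$. Gaussian elimination finds a homomorphism $\X\to\A'$, which we compose with the homomorphism $\A'\to\B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single} and Theorem~\ref{thm:add} from Theorem~\ref{thm:gen}]
In case~1 a constant assignment is a solution, and case~2 is solved by the algorithm of~\cite{BG21} recalled in Section~\ref{sec:intro}. Outside these two cases Theorem~\ref{thm:gen} applies. By the preceding proof, its tractable case occurs exactly when $T$ contains the affine hull of $R$ or the negation of this hull.

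Every tuple of weight $2$ is the sum of two tuples of $\inn{t}{k}$. Hence the affine hull of $\inn{t}{k}$ consists of all tuples whose weight has the parity of $t$, and the hull of $R$ is either this set or $\{0,1\}^k$. The hull of $R$ therefore avoids $0^k$ and $1^k$ exactly when $t$ is odd, $k$ is even, and $R\subseteq\odd{k}$. It is then equal to $\odd{k}$, which is closed under negation. So the tractable case of Theorem~\ref{thm:gen} is precisely case~3. Theorem~\ref{thm:add} follows by taking $R=\inn{t}{k}\cup S$ and $T=\NAE$.
\end{proof}

\section{Building tableaux}
\label{sec:tab}

This section contains the parts of the argument that concern only $(\inn{t}{k},\NAE)$. We first restate the polymorphism conditions in terms of sets.

A \emph{tableau} is a list of $k$ subsets of $[n]$, called its \emph{rows}. It is a \emph{$t$-tableau} if every element of $[n]$ lies in exactly $t$ rows. It is a \emph{$(t,d)$-tableau with core $Y$} if $d$ rows contain $Y$, the other $k-d$ rows are disjoint from $Y$, and every element outside $Y$ lies in exactly $t$ rows. A tableau is \emph{monochromatic} under $f$ if $f$ takes the same value on all its rows.

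\begin{definition}
A function $f:\{0,1\}^n\to\{0,1\}$ is \emph{$t$-proper} if $f(\emptyset)=0$ and no $t$-tableau is monochromatic. For $1\leq d,e<k$, a $t$-proper function is
\begin{itemize}
\item \emph{$(t,d)$-proper} if no $(t,d)$-tableau is monochromatic;
\item \emph{$(t,e)$-avoiding} if no $t$-tableau has exactly $e$ rows that are $1$-sets.
\end{itemize}
\end{definition}

These conditions will come from adding a tuple of weight $d$ and removing a tuple of weight $e$, respectively. A $t$-proper function satisfies $f([n])=1$, as the tableau with $t$ copies of $[n]$ and $k-t$ copies of $\emptyset$ shows. Complementing all rows of a tableau gives the following symmetry, also used in~\cite{BZ22}.

\begin{observation}\label{obs:dual}
Let $f^*(X)=1-f(X^c)$. If $f$ is $(t,d)$-proper, then $f^*$ is $(k-t,k-d)$-proper. If $f$ is $(t,e)$-avoiding, then $f^*$ is $(k-t,k-e)$-avoiding.
\end{observation}

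We can now define the sets to which Theorem~\ref{thm:sel} will be applied.

\begin{definition}
Let $t\leq k/2$. A set $W\subseteq[n]$ is \emph{marked} for $f$ if it is a $1$-set, or if $k>2t$ and $W^c$ is the union of two disjoint $0$-sets.
\end{definition}

\begin{observation}\label{obs:marked}
Let $t\leq k/2$ and let $f$ be $t$-proper.
\begin{enumerate}
\item If $f\xrightarrow{\pi}g$ and $W$ is marked for $g$, then $\pi^{-1}(W)$ is marked for $f$.
\item If $W^c$ is a $0$-set, then $W$ is marked.
\item If $W_1,\ldots,W_{tM}$ are marked and $W_i\cap W_j=\emptyset$ for all $i\neq j$, then $f$ has $M$ pairwise disjoint $1$-sets.
\end{enumerate}
\end{observation}

\begin{proof}
Part~1 holds because preimages preserve complements and disjoint unions. For part~2, write $W^c=W^c\cup\emptyset$ if $k>2t$. If $k=2t$, then $t$ copies of $W$ and $t$ copies of $W^c$ form a $t$-tableau, so $W$ is a $1$-set.

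For part~3, we split the sets into $M$ groups of $t$ and show that the union of a group, say $W_1,\ldots,W_t$, contains a $1$-set. If no $W_i$ in the group is a $1$-set, then $k>2t$ and each $W_i^c$ splits into two $0$-sets. These $2t$ sets, the set $W_{[t]}$, and $k-2t-1$ copies of $\emptyset$ form a $t$-tableau. Hence $W_{[t]}$ is a $1$-set.
\end{proof}

Our first tool describes the $t$-proper functions with many disjoint $1$-sets. Bounding the number of disjoint $1$-sets, with parity as the exception, is also a theme of the symmetric dichotomies~\cite{BG21,FKOS19}.

\begin{definition}
An \emph{$m$-fan} of $f$ is a list of pairwise disjoint sets $G_1,\ldots,G_m$ such that, for every non-empty $J\subseteq[m]$, the set $G_J$ is a $1$-set and its complement is a $0$-set.
\end{definition}

\begin{proposition}\label{prop:ramsey}
Let $t\leq k/2$ and let $m\geq 3$ be odd. There is $M=M(k,t,m)$ such that every $t$-proper function with $M$ pairwise disjoint $1$-sets has an $m$-fan or has $\XOR_m$ as a minor.
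\end{proposition}

\begin{proof}
Let $\mathcal F$ be the class of $t$-proper functions with no $m$-fan and no minor $\XOR_m$. Suppose for a contradiction that functions in $\mathcal F$ can have arbitrarily many pairwise disjoint $1$-sets.

Given such sets $W_1,W_2,\ldots$ for $f\in\mathcal F$, colour each set $J$ of indices by the pair $(f(W_J),f(W_J^c))$. Apply Ramsey's theorem to index sets of sizes $1,\ldots,L$ in turn. We find, for every $L$, a function in $\mathcal F$ and $L$ pairwise disjoint $1$-sets for which the colour of $J\subseteq[L]$ depends only on $|J|$. For each $L$ there are finitely many possible dependences on $|J|$, and discarding $W_L$ restricts one for $L$ to one for $L-1$. By K\H{o}nig's lemma there are sets $P,H$ of non-negative integers with the following property. For every $L$, some $f\in\mathcal F$ has pairwise disjoint $1$-sets $W_1,\ldots,W_L$ such that, for all $J\subseteq[L]$,
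\begin{equation}\label{eq:pattern}
f(W_J)=1\iff|J|\in P,\qquad\qquad f(W_J^c)=0\iff|J|\in H.
\end{equation}
Note that $1\in P$, $0\notin P$, and $0\notin H$.

Put $s=k-t\geq2$. Suppose that $u_1+\cdots+u_s=v_1+\cdots+v_t=L$ for non-negative integers $u_i,v_j$. Partition $[L]$ into sets $I_1,\ldots,I_s$ of sizes $u_1,\ldots,u_s$, and also into sets $J_1,\ldots,J_t$ of sizes $v_1,\ldots,v_t$. The rows
\[
W_{I_1},\ldots,W_{I_s},\ W_{J_1}^c,\ldots,W_{J_t}^c
\]
form a $t$-tableau, which is not monochromatic. Taking $v_2=\cdots=v_t=0$, or $u_3=\cdots=u_s=0$, gives the following two facts.
\begin{itemize}
\item[(a)] Every sum of $s$ elements of $P$ lies in $H$.
\item[(b)] If a sum of $t$ elements of $H$ equals $u+u'$ with $u,u'\geq0$, then $u\in P$ or $u'\in P$.
\end{itemize}
Here and below, summands may repeat. With $q=st\geq2$, these facts combine as follows.
\begin{itemize}
\item[(c)] If a sum of $q$ elements of $P$ equals $u+u'$ with $u,u'\geq0$, then $u\in P$ or $u'\in P$.
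\end{itemize}
Taking $u'=0$ shows that $P$ is closed under sums of $q$ elements. By induction on $i\geq1$, every sum of $1+i(q-1)$ elements of $P$ is also a sum of $q$ elements of $P$.

Let $\gamma=\gcd\{p-1:p\in P\}$. Since $q\in P$, the number $\gamma$ is a positive divisor of $q-1$. We claim that every sufficiently large integer congruent to $1$ modulo $\gamma$ is a sum of $q$ elements of $P$, and hence lies in $P$. Indeed, the finite sums of numbers $p-1$ with $p\in P$ form, modulo $q-1$, the subgroup of $\Z_{q-1}$ generated by $\gamma$. For each residue $\sigma$ in this subgroup, fix $p_1,\ldots,p_r\in P$ with $\sum_j(p_j-1)\equiv\sigma\pmod{q-1}$. For large $i$, pad this list with ones to length $1+i(q-1)$. Its sum is then $1+i(q-1)+\sum_j(p_j-1)$. As $i$ varies, we obtain all large integers congruent to $1+\sigma$ modulo $q-1$. This proves the claim.

\smallskip\noindent\textbf{Case 1}: $\gamma\geq3$.

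\noindent Write a large integer $z\equiv1\pmod\gamma$ as $2+(z-2)$. Neither summand is congruent to $1$ modulo $\gamma$, so neither lies in $P$. This contradicts~(c).

\smallskip\noindent\textbf{Case 2}: $\gamma=1$.

\noindent The set $P$ contains all large integers. By~(a), $p\in P$ implies $p+s-1\in H$, so the same holds for $H$. Choose $z$ such that all integers at least $z$ lie in $P\cap H$. Take $L=mz$ in~\eqref{eq:pattern} and merge the sets $W_j$ in groups of $z$. The resulting $m$ sets form an $m$-fan, contrary to $f\in\mathcal F$.

\smallskip\noindent\textbf{Case 3}: $\gamma=2$.

\noindent Now $q$ is odd, so $s$ and $t$ are odd. The set $P$ consists of odd integers and contains all large ones. By~(a), $H$ also contains all large odd integers. If $v\in H$, then $tv\in P$ by~(b), so $v$ is odd. Choose an odd $z$ such that all odd integers at least $z$ lie in $P\cap H$. Take $L=(m-1)z$ in~\eqref{eq:pattern}, merge the sets $W_j$ in groups of $z$ into $G_1,\ldots,G_{m-1}$, and let $G_m$ be the complement of their union.

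Let $I\subseteq[m]$. If $m\notin I$, then $f(G_I)=1$ exactly when $|I|z\in P$, that is, when $|I|$ is odd. If $m\in I$, then $f(G_I)=0$ exactly when $(m-|I|)z\in H$, that is, when $|I|$ is even. Thus $\XOR_m$ is a minor of $f$, contrary to $f\in\mathcal F$.
\end{proof}

Our second tool deals with functions that have no small marked set. It builds rows one at a time. Each row is a $1$-set that becomes a $0$-set when one designated element is removed, until the remaining rows can all be given the same value. The designated elements are distinct, so they can later be collected in a single spare row. Minimal sets with removable elements are used in a similar way in~\cite[Section~5]{BWZ21}. Note that $f$ need not be monotone.

\begin{proposition}\label{prop:greedy}
Let $f:\{0,1\}^n\to\{0,1\}$, let $E\subseteq Q\subseteq[n]$, and let $t\leq N\leq k-|E|$. Suppose that
\begin{equation}\label{eq:ends}
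f(Z)=0\quad\text{and}\quad f(Q\setminus Z)=1\qquad\text{for all $Z\subseteq Q$ with $|Z|<k$.}
\end{equation}
Then there are sets $U_1,\ldots,U_N\subseteq Q$, an integer $0\leq u<N$, and distinct $a_1,\ldots,a_u\in Q\setminus E$ such that
\begin{enumerate}
\item each element of $E$ lies in exactly $t-1$ of the sets $U_i$, and each element of $Q\setminus E$ in exactly $t$;
\item for $i\leq u$ we have $a_i\in U_i$, $f(U_i)=1$, and $f(U_i\setminus\{a_i\})=0$;
\item either $U_{u+1},\ldots,U_N$ are all $0$-sets (the \emph{$0$-outcome}), or they are all $1$-sets and $u\geq N-t$ (the \emph{$1$-outcome}).
\end{enumerate}
\end{proposition}

\begin{proof}
We maintain a state $(r,j,D)$ with $0\leq j<r$ and $D\subseteq Q$. It records that $r$ sets remain to be chosen, and that they must cover each element of $D$ exactly $j+1$ times and each element of $Q\setminus D$ exactly $j$ times. The initial state is $(N,t-1,Q\setminus E)$. Let $F$ consist of $E$ and the elements $a_i$ chosen so far. Then $|F|=|E|+N-r<k$.

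\smallskip\noindent\textbf{Case 1}: $f(D)=1$ and $r=j+1$.

\noindent Finish with $D$ and $j$ copies of $Q$. All of these are $1$-sets.

\smallskip\noindent\textbf{Case 2}: $f(D)=0$ and $j=0$.

\noindent Finish with $D$ and $r-1$ copies of $\emptyset$. All of these are $0$-sets.

\smallskip\noindent\textbf{Case 3}: $f(D)=1$ and $r>j+1$.

\noindent Let $U$ be a minimal $1$-set contained in $D$. By~\eqref{eq:ends}, $U\not\subseteq F$. Choose $a\in U\setminus F$; by minimality, $U\setminus\{a\}$ is a $0$-set. Take $U$ and $a$ as the next set and element, and continue from the state $(r-1,j,D\setminus U)$.

\smallskip\noindent\textbf{Case 4}: $f(D)=0$ and $j>0$.

\noindent Let $V$ be maximal among the $0$-sets with $D\subseteq V\subseteq Q$. By~\eqref{eq:ends}, $Q\setminus V\not\subseteq F$. Choose $a\in Q\setminus(V\cup F)$; by maximality, $U=V\cup\{a\}$ is a $1$-set. Take $U$ and $a$ as the next set and element. The elements of $U\setminus D$ must now be covered $j-1$ more times, and the other elements of $Q$ must be covered $j$ more times. So we continue from the state $(r-1,j-1,D\cup(Q\setminus U))$.

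\smallskip
Cases 3 and 4 decrease $r$ and preserve $0\leq j<r$. Hence the process finishes in Case~1 or Case~2 after some number $u<N$ of such steps. The quantity $r-j-1$ starts at $N-t$, drops by at most one in each step, and equals $0$ in Case~1. Thus $u\geq N-t$ if the process finishes in Case~1.
\end{proof}

\section{Adding tuples}
\label{sec:add}

We show that one extra tuple, of any weight $d\neq t$, excludes fans and forces a small marked set. For the first claim we use cyclic shifts, as in the tableaux of~\cite{BZ22}.

\begin{proposition}\label{prop:addfan}
If $d\neq t$, then a $(t,d)$-proper function has no $k$-fan.
\end{proposition}

\begin{proof}
Suppose that $G_1,\ldots,G_k$ is a $k$-fan. We construct a monochromatic $(t,d)$-tableau with core $Y$; see Figure~\ref{fig:fan}.

\smallskip\noindent\textbf{Case 1}: $d>t$.

\noindent Let $Y=G_{[d]}^c$. Take the rows $Y\cup G_{i+1}\cup\cdots\cup G_{i+t}$ for $i\in[d]$, with indices modulo $d$, and $k-d$ copies of $\emptyset$. Each of the first $d$ rows is the complement of a union of $d-t\geq1$ sets of the fan. So all rows are $0$-sets.

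\smallskip\noindent\textbf{Case 2}: $d<t$.

\noindent Let $Y=G_{[k-d]}^c$. Take $d$ copies of $[n]$ and the rows $G_{i+1}\cup\cdots\cup G_{i+t-d}$ for $i\in[k-d]$, with indices modulo $k-d$. All rows are $1$-sets.
\end{proof}

\begin{figure}[hbt]
\[
\begin{array}{c|ccc|c}
Y&G_1&G_2&G_3&f\\\hline
1&1&1&0&0\\
1&0&1&1&0\\
1&1&0&1&0\\
0&0&0&0&0\\
0&0&0&0&0
\end{array}
\qquad\qquad
\begin{array}{c|cccc|c}
Y&G_1&G_2&G_3&G_4&f\\\hline
1&1&1&1&1&1\\
0&1&0&0&0&1\\
0&0&1&0&0&1\\
0&0&0&1&0&1\\
0&0&0&0&1&1
\end{array}
\]
\caption{The tableaux for $k=5$ and $t=2$, with $d=3$ (left) and $d=1$ (right).}
\label{fig:fan}
\end{figure}

For the second claim, the idea is that a core occupies $d$ rows of a $(t,d)$-tableau but $t$ rows of a $t$-tableau. The difference provides the spare row for the elements $a_i$ of Proposition~\ref{prop:greedy}.

\begin{proposition}\label{prop:addsmall}
If $t\leq k/2$ and $d\neq t$, then every $(t,d)$-proper function has a marked set of size at most $k$.
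\end{proposition}

\begin{proof}
Suppose that $f$ is $(t,d)$-proper and has no such set. In particular, all sets of size at most $k$ are $0$-sets. If $k>2t$, the definition of marked sets also gives
\begin{equation}\label{eq:comp}
f(X^c\setminus Z)=1\qquad\text{whenever $f(X)=0$, $Z\subseteq X^c$, and $|Z|\leq k$.}
\end{equation}
In each case below we find a monochromatic $t$-tableau or $(t,d)$-tableau, which is a contradiction.

\smallskip\noindent\textbf{Case 1}: $k=2t$.

\noindent For every $X$, $t$ copies of $X$ and $t$ copies of $X^c$ form a $t$-tableau. Thus $f=f^*$, and by Observation~\ref{obs:dual} we may assume that $d<t$. Let $V$ be a minimal $1$-set and choose distinct $b_1,\ldots,b_t\in V$. Take $d$ copies of $V^c$, the sets $V\setminus\{b_i\}$ for $i\in[t]$, the set $\{b_1,\ldots,b_t\}$, and $t-d-1$ copies of $\emptyset$. These $2t$ rows are $0$-sets and form a $(t,d)$-tableau with core $V^c$.

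\smallskip\noindent\textbf{Case 2}: $k>2t$ and $d>t$.

\noindent Let $Y$ be a minimal $1$-set, choose distinct $b_1,\ldots,b_t\in Y$, and put $Q=Y^c$. For $Z\subseteq Q$ with $|Z|<k$, apply~\eqref{eq:comp} to the $0$-set $Y\setminus\{b_1\}$ and the set $Z\cup\{b_1\}$. This shows that $Q\setminus Z$ is a $1$-set, so $Q$ satisfies~\eqref{eq:ends}.

\smallskip\noindent\textbf{Case 2a}: $d+t>k$.

\noindent Take $d+t-k$ copies of $[n]$, $k-t$ copies of $Y$, and $k-d$ copies of $Q$. These rows are $1$-sets and form a $(t,d)$-tableau with core $Y$.

\smallskip\noindent\textbf{Case 2b}: $d+t\leq k$.

\noindent Apply Proposition~\ref{prop:greedy} with $E=\emptyset$ and $N=k-d$. In the $1$-outcome, $d$ copies of $Y$ and the sets $U_1,\ldots,U_N$ form a $(t,d)$-tableau of $1$-sets. In the $0$-outcome, take the rows
\[
Y\setminus\{b_i\}\ \ (i\in[t]),\qquad U_i\setminus\{a_i\}\ \ (i\leq u),\qquad U_i\ \ (i>u),\qquad\{a_1,\ldots,a_u,b_1,\ldots,b_t\},
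\]
and $d-t-1$ copies of $\emptyset$. There are $t+(k-d)+1+(d-t-1)=k$ rows, and every element lies in exactly $t$ of them. The last displayed row has size $u+t<k$, so all rows are $0$-sets.

\smallskip\noindent\textbf{Case 3}: $k>2t$ and $d<t$.

\noindent Let $Y$ be a maximal $0$-set and put $Q=Y^c$. By~\eqref{eq:comp}, $Q$ satisfies~\eqref{eq:ends}. In particular, $Q$ is a $1$-set and so $|Q|>k$. Choose distinct $b_1,\ldots,b_t\in Q$ and apply Proposition~\ref{prop:greedy} with $E=\{b_1,\ldots,b_t\}$ and $N=k-t$.

The sets $Y\cup\{b_i\}$ for $i\in[t]$ are $1$-sets by the maximality of $Y$. In the $1$-outcome, they form a $t$-tableau of $1$-sets together with $U_1,\ldots,U_N$. In the $0$-outcome, take $d$ copies of $Y$, the rows
\[
U_i\setminus\{a_i\}\ \ (i\leq u),\qquad U_i\ \ (i>u),\qquad\{a_1,\ldots,a_u,b_1,\ldots,b_t\},
\]
and $t-d-1$ copies of $\emptyset$. There are $d+(k-t)+1+(t-d-1)=k$ rows, and every element of $Q$ lies in exactly $t$ of them. So this is a $(t,d)$-tableau with core $Y$. Again $u+t<k$, and all rows are $0$-sets.
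\end{proof}

\section{Removing tuples}
\label{sec:rem}

We now obtain the same two conclusions from one missing tuple, and then prove Theorem~\ref{thm:gen}.

\begin{proposition}\label{prop:remfan}
A $(t,e)$-avoiding function has no $k^2$-fan.
\end{proposition}

\begin{proof}
Since $1\leq e<k$, there are $1\leq\alpha\leq k-t$ and $1\leq\beta\leq t$ with $\alpha-\beta=e-t$. Suppose that there is a $k^2$-fan, and index $\alpha\beta$ of its sets as $G_{i,j}$ with $i\in[\alpha]$ and $j\in[\beta]$. Take the $1$-sets $\bigcup_jG_{i,j}$ for $i\in[\alpha]$, the $0$-sets $(\bigcup_iG_{i,j})^c$ for $j\in[\beta]$, $t-\beta$ copies of $[n]$, and $k-t-\alpha$ copies of $\emptyset$.

An element of some $G_{i,j}$ lies in $1+(\beta-1)+(t-\beta)=t$ rows, and any other element lies in $\beta+(t-\beta)=t$ rows. So this is a $t$-tableau. Exactly $\alpha+t-\beta=e$ of its rows are $1$-sets, a contradiction.
\end{proof}

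\begin{proposition}\label{prop:remsmall}
If $t\leq k/2$, then every $(t,e)$-avoiding function has a marked set of size at most $k$.
\end{proposition}

\begin{proof}
Suppose that $f$ is $(t,e)$-avoiding and has no such set. By Observation~\ref{obs:marked}(2), condition~\eqref{eq:ends} holds with $Q=[n]$. We show that this is impossible for any $1\leq t<k$. The condition is preserved when $f$ is replaced by $f^*$, so by Observation~\ref{obs:dual} we may assume that $e\geq t$.

Apply Proposition~\ref{prop:greedy} with $E=\emptyset$ and $N=k-1$. For each $0\leq i\leq u$, the rows
\[
U_1\setminus\{a_1\},\ \ldots,\ U_i\setminus\{a_i\},\ U_{i+1},\ \ldots,\ U_{k-1},\ \{a_1,\ldots,a_i\}
\]
form a $t$-tableau whose last row is a $0$-set. In the $0$-outcome, the choice $i=u$ makes all rows $0$-sets. In the $1$-outcome we have $u\geq k-1-t\geq k-1-e$, and the choice $i=k-1-e$ makes exactly $e$ rows $1$-sets. Both contradict the assumption on $f$.
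\end{proof}

\begin{theorem*}[Theorem~\ref{thm:gen} restated]
Let $(\A,\B)$ be a Boolean template. Suppose that some corresponding relations $R$ of $\A$ and $T$ of $\B$ satisfy $\inn{t}{k}\subseteq R$ and $T\subseteq\NAE$, and that at least one of these inclusions is strict. If $\Pol(\A,\B)$ contains $\XOR$ or $\overline{\XOR}$, then $\PCSP(\A,\B)$ is tractable via linear equations over $\Z_2$. Otherwise, $\PCSP(\A,\B)$ is NP-hard.
\end{theorem*}

\begin{proof}
Tractability was shown in Section~\ref{sec:results}, so assume that $\Pol(\A,\B)$ contains neither family. Swapping $0$ and $1$ in $\A$ does not change the problem, replaces $t$ by $k-t$, and exchanges the roles of $\XOR$ and $\overline{\XOR}$. We may therefore assume that $t\leq k/2$. Since $\XOR_m$ is a minor of $\XOR_{m+2}$, there is an odd $m\geq k^2$ such that neither $\XOR_m$ nor $1-\XOR_m$ is a polymorphism. Let $M=M(k,t,m)$ be as in Proposition~\ref{prop:ramsey}.

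For $f\in\Pol(\A,\B)$, let $\hat f$ be whichever of $f$ and $1-f$ takes the value $0$ on $\emptyset$. Since $\inn{t}{k}\subseteq R$ and $T\subseteq\NAE$, the function $\hat f$ is $t$-proper. The strict inclusion gives one of two further properties.
\begin{itemize}
\item Suppose that $R$ contains a tuple $\bx$ of weight $d\neq t$. As $\A\to\B$ and $T\subseteq\NAE$, we have $1\leq d<k$. The rows of any $(t,d)$-tableau can be ordered so that all columns in its core equal $\bx$, and then all its columns lie in $R$. Hence $\hat f$ is $(t,d)$-proper.
\item Suppose that $T$ misses a tuple $\by\in\NAE$, of weight $e$. If $f$ took the value $1$ on exactly $e$ rows of a $t$-tableau, we could reorder the rows so that $f$ outputs $\by$. Hence $\hat f$ is $(t,e)$-avoiding or $(t,k-e)$-avoiding.
\end{itemize}
By Propositions~\ref{prop:addsmall} and~\ref{prop:remsmall}, $\hat f$ has a marked set of size at most $k$. Let $\sel(f)$ be such a set. By Propositions~\ref{prop:addfan} and~\ref{prop:remfan}, $\hat f$ has no $m$-fan. By the choice of $m$, it does not have $\XOR_m$ as a minor. So Proposition~\ref{prop:ramsey} shows that $\hat f$ does not have $M$ pairwise disjoint $1$-sets.

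Now let $f_0,\ldots,f_\ell$ be a chain of minors in $\Pol(\A,\B)$ with $\ell=tM$. All $f_i$ agree on $\emptyset$, so $\hat f_0,\ldots,\hat f_\ell$ is a chain of minors with the same maps. By Observation~\ref{obs:marked}(1), the sets $\pi_{0,i}^{-1}(\sel(f_i))$ are marked for $\hat f_0$. By Observation~\ref{obs:marked}(3), two of them, with indices $i<j$, have a common element $a$. Then
\[
\pi_{0,j}(a)\in\pi_{i,j}(\sel(f_i))\cap\sel(f_j).
\]
By Theorem~\ref{thm:sel}, $\PCSP(\A,\B)$ is NP-hard.
\end{proof}

\end{document}
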